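\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\II}{\mathrm{II}}
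\newcommand{\rd}{\mathsf{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Knudsen gas in a tire of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light ray undergoes Lambertian reflections in a thin tube of variable cross-section around a closed submanifold of Euclidean space. We show that, in every dimension and codimension, the time-rescaled projection of the ray converges to an explicit diffusion. Around a smooth hypersurface the width may be any positive continuous function, and the diffusivity doubles where the curvature vanishes. No finite degree of smoothness of the hypersurface guarantees convergence.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is an invariance principle for a light ray, or a molecule of a Knudsen gas, confined to a thin neighborhood of a closed submanifold $M$ of Euclidean space. The ray moves along straight lines and leaves the wall in random directions that follow the Lambertian (cosine) law. Burdzy and Gauthier \cite{BG} found the limit when $M$ is a circle in the plane. We allow any dimension, codimension and shape.

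Informally, the main result for hypersurfaces is as follows. Surround a smooth closed hypersurface $M$ by a shell of width about $\eps h(x)$, where $h$ is positive and continuous, and speed up time by a dimensional constant times $1/(\eps\log(1/\eps))$. As $\eps\to0$, the projection of the ray on $M$ converges to the diffusion with generator
\begin{equation}\label{gen}
\frac1{2h}\dv\big(a\,h^2\,\nabla\,\cdot\,\big),\qquad
a(x)=\begin{cases}1&\text{if } \II_x\ne0,\\ 2&\text{if } \II_x=0,\end{cases}
\end{equation}
where $\II$ is the second fundamental form. For the circle this is the process $dX_t=h'(X_t)dt+\sqrt{h(X_t)}\,dW_t$ of \cite{BG}.

The factor $a$ has a simple origin. Flights of lengths between $\eps$ and $r$ contribute a multiple of $\log(r/\eps)$ to the diffusivity. Curvature stops typical long flights at $r=\sqrt\eps$, while near a flat point they continue up to $r=\eps^{o(1)}$. If $M$ has only finitely many derivatives then the cutoff can occur at an intermediate power of $\eps$, and this power can depend on $\eps$. We use this to construct, for every $m$, a $C^m$ curve for which there is no limit.

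We turn to earlier work. Diffusion limits in straight channels of constant cross-section are classical. Babovsky \cite{Bab} treated cylinders. B\"orgers, Greengard and Thomann \cite{BGT} treated parallel plates and found the logarithmic time scale; see also Golse \cite{Gol}. Chumley, Feres and Zhang \cite{CFZ} considered products of a Euclidean space and a ball. Several of these papers allow reflection laws more general than ours. Comets, Popov, Sch\"utz and Vachkovskaia developed the theory of Lambertian billiards in \cite{CPSV09}. In \cite{CPSV10} they proved an invariance principle in stationary random tubes, under a second moment condition that fails for planar tubes containing a straight strip. The geometric coefficient that we obtain in higher codimension goes back, for straight pipes in $\R^3$, to Smoluchowski \cite{Smo}.

The closest result, and the only invariance principle known to us for a thin curved tube of variable width, is \cite[Thm.~4.2]{BG}. It assumes that the walls are $C^3$ perturbations of a circle and that the rescaled perturbations converge together with two derivatives. Apart from removing the restrictions on shape and dimension, we need only uniform convergence of the rescaled walls and a bound on the slopes of the unscaled ones. We also cover the straight planar tube of variable width, which was set aside in \cite{BG} because its steps can have infinite variance.

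The proof in \cite{BG} computes the mean and variance of one step. This is not available here, since the limit need not be a semimartingale and the step distribution depends on fine details of the wall. We use reversibility and energy estimates instead. The passage from non-local to local energies is in the spirit of \cite{BBM,BKU}. Arbitrary starting points are reached by Stampacchia's truncation method \cite{Sta}, and the last step uses the perturbed test function method of \cite{EK}. The main new estimate is Proposition \ref{coercive}, which recovers the logarithm in the lower bound for the energy although the walls are rough.

\subsection{Organization of the paper}
Section \ref{model} contains the model and the convergence theorems, which are proved in Section \ref{proofs}. The counterexample is described in Section \ref{model2} and verified in Section \ref{proofs2}.

\section{Reflections in a thin tube: model and results}\label{model}

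Let $d,k\ge1$ and $n=d+k$. Let $M\subset\R^n$ be a compact, connected, embedded $d$-dimensional submanifold of class $C^{1,1}$, without boundary. We write $T_x$ and $N_x$ for its tangent and normal spaces, $P_x$ for the orthogonal projection on $T_x$, and $\Pi$ for the nearest point projection on $M$. For small $\eps>0$, the tube is
\[
\calD_\eps=\{x+\eps\xi:\ x\in M,\ \xi\in\omega_\eps(x)\},
\]
where the cross-sections $\omega_\eps(x)\subset N_x$ satisfy one of the following assumptions.

\begin{enumerate}
\item[$\mathbf{H1}$:] $k=1$ and $\omega_\eps(x)=\{s\nu(x): -f_\eps(x)<s<g_\eps(x)\}$, where $\nu$ is a continuous unit normal field. The functions $f_\eps,g_\eps$ converge uniformly to $f,g$, with $h:=f+g>0$. The Lipschitz constants of $\eps f_\eps$ and $\eps g_\eps$ are bounded.
\item[$\mathbf{H2}$:] $k\ge2$ and $\omega_\eps(x)=\{s\theta:\theta\in N_x,\ |\theta|=1,\ 0\le s<\rho(x,\theta)\}$, where $\rho$ is a positive Lipschitz function on the unit normal bundle.
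\end{enumerate}

Every pair of continuous functions $f,g$ with $f+g>0$ can occur in $\mathbf{H1}$. Let $\omega(x)$ be the limiting cross-section, and put
\[
V(x)=|\omega(x)|,\qquad
I(x)=\iint_{\omega(x)\times\omega(x)}\bone_{\{[\xi,\zeta]\subset\omega(x)\}}\,|\xi-\zeta|^{1-k}\,d\xi\,d\zeta .
\]
If $k=1$ then $V=h$ and $I=h^2$.

The wall $\Sigma_\eps=\partial\calD_\eps$ is Lipschitz. We call $z\in\Sigma_\eps$ \emph{regular} if $\Sigma_\eps$ has a tangent hyperplane at $z$, and then $\bn(z)$ is the inner unit normal. The motion is described by the next assumption.

\begin{enumerate}
\item[($\mathbf A$)] The ray $Q^\eps(t)$ has speed 1 and starts at a regular point $z_0^\eps$, with $\Pi z_0^\eps\to x_0\in M$. At time 0, and whenever it hits the wall, at a point $z$, it receives a new direction $v$ with density proportional to $(v\cdot\bn(z))_+$, independently of the past.
\end{enumerate}

Almost surely only regular points are hit. Let $b_j$ be the volume of the unit ball in $\R^j$, and set
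\[
\calT_\eps=\frac{n\,b_n}{b_d\,\eps L},\qquad
L=\begin{cases}\log(1/\eps)&\text{if }k=1,\\ 2\int_0^{\pi/2}\cos^{d+1}\alpha\,\sin^{k-2}\alpha\,d\alpha&\text{if }k\ge2.\end{cases}
\]
We study the continuous process $X^\eps_t=\Pi\,Q^\eps(\calT_\eps t)$.

For a measurable function $a:M\to[1,2]$, consider the Dirichlet form
\begin{equation}\label{limitform}
\calE(u,w)=\frac12\int_M a\,I\;\nabla u\cdot\nabla w\,dx,\qquad u,w\in H^1(M),
\end{equation}
on $L^2(M,V\,dx)$. Its generator is $(2V)^{-1}\dv(aI\nabla\,\cdot\,)$, and the coefficients are bounded above and below. By the De Giorgi--Nash--Moser theory (see \cite{SC}), it has a continuous positive heat kernel with Gaussian bounds, and hence defines a Feller process with continuous paths. We call this process, started at $x_0$, the \emph{diffusion with factor $a$}.

Here is the main result. Convergence in law always refers to $C([0,\infty),M)$.

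\begin{theorem}\label{main}
Assume {\rm($\mathbf A$)}.

{\rm(i)} Assume $\mathbf{H1}$. Suppose that $M$ is $C^\infty$ outside a closed null set, or that $\II\neq0$ almost everywhere. Then $X^\eps$ converges in law, as $\eps\to0$, to the diffusion with factor $a=1+\bone_{\{\II=0\}}$.

{\rm(ii)} Assume $\mathbf{H2}$. Then $X^\eps$ converges in law, as $\eps\to0$, to the diffusion with factor $a\equiv1$.
\end{theorem}

\begin{remark}
(i) For the unit circle, $\calT_\eps=\pi/(\eps\log(1/\eps))$ and $a\equiv1$. Lifting paths to $\R$ gives \cite[Thm.~4.2]{BG}. For a stadium curve, $a=2$ on the segments and $a=1$ on the arcs.

(ii) Take a closed curve in $\R^3$ and circular cross-sections of radius $\rho(x)$. Then $\calT_\eps=4/\eps$, $I=16\pi\rho^3/3$, and the generator is $\frac83\rho^{-2}(\rho^3u')'$. For constant $\rho$ this is Knudsen's diffusion coefficient $2\eps\rho/3$ in the original time.

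(iii) The smoothness assumption in part (i) cannot be lowered to any $C^m$, by Theorem \ref{counter}. We do not claim that the slope bound in $\mathbf{H1}$, or the assumption of star-shaped cross-sections in $\mathbf{H2}$, is optimal.
\end{remark}

\begin{corollary}\label{straight}
Let $f,g:\R\to\R$ be bounded and Lipschitz, with $\inf h>0$, where $h=f+g$. Consider a ray in $\{(x,y):-\eps f(x)<y<\eps g(x)\}$, started at regular points whose first coordinates converge to $x_0$. Its first coordinate at time $\pi t/(\eps\log(1/\eps))$ converges in law, as a process, to the solution of
\[
dX_t=2h'(X_t)\,dt+\sqrt{2h(X_t)}\,dW_t,\qquad X_0=x_0 .
\]
\end{corollary}

Theorem \ref{main}(i) is a consequence of a statement about general $C^{1,1}$ hypersurfaces. Near $x$, write $M=\{x+y+F_x(y)\nu(x):y\in T_x\}$, so that $|F_x(y)|\le C|y|^2$.

\begin{definition}\label{horizon}
Let $k=1$ and let $\eps\to0$ along a fixed sequence. A point $x\in M$ has \emph{horizon exponent} $\gamma(x)\in[0,1/2]$ if the following two conditions hold.

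(a) For every $\gamma>\gamma(x)$, we have $\sup_{|y|\le\eps^\gamma}|F_x(y)|=o(\eps)$.

(b) For every $\gamma\in(0,\gamma(x))$ and almost every unit vector $e\in T_x$ (both unit vectors if $d=1$),
\[
\eps^{-1}\inf_{\vartheta\in\R}\ \sup_{0\le t\le\eps^\gamma}|F_x(te)-\vartheta t|\to\infty .
\]
\end{definition}

\begin{theorem}\label{general}
Assume $\mathbf{H1}$ and {\rm($\mathbf A$)}. Suppose that almost every $x\in M$ has a horizon exponent along some sequence $\eps\to0$, the same for all $x$. Then, along that sequence, $X^\eps$ converges in law to the diffusion with factor $a(x)=2(1-\gamma(x))$.
\end{theorem}

These statements are proved at the end of Section \ref{proofs}.

\section{Reflections in a thin tube: proofs}\label{proofs}

We work along a sequence $\eps\to0$, under the assumptions of either Theorem \ref{general} or Theorem \ref{main}(ii), and $a$ denotes the corresponding factor. All statements are for small $\eps$, and we often omit the subscript $\eps$. Constants $c,C$ do not depend on $\eps$. Functions on $\Sigma$ are bounded and Borel. A function on $M$ is identified with its composition with $\Pi$. Euclidean balls are denoted by $\calB(q,r)$.

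Since $M$ is $C^{1,1}$, the projection $\Pi$ is Lipschitz near $M$ (see \cite{Fed}). Differentiating the map $(x,\xi)\mapsto q=x+\eps\xi$ in a Lipschitz normal frame gives, almost everywhere and for bounded $\xi$,
\begin{equation}\label{tubular}
D\Pi(q)=P_x+O(\eps),\qquad \eps^{-k}dq=(1+O(\eps))\,d\xi\,dx .
\end{equation}

Let $dv$ be the uniform probability measure on the unit sphere $\bS\subset\R^n$. A \emph{chord} is an oriented open segment in $\calD$ with endpoints $z,z'\in\Sigma$. Its length is $\ell$, its direction is $v$, and we write $\Delta u=u(z')-u(z)$. Each $(q,v)\in\calD\times\bS$ lies on one chord, so functions of chords are also functions of $(q,v)$. For $q\in\overline\calD$, let $\ell^+(q,v)=\inf\{t>0:q+tv\notin\calD\}$.

Let $K(z,dz')$ be the transition kernel of the reflection points, and define
\[
\sigma=\eps^{1-k}\calH^{n-1}|_\Sigma,\qquad \fm(dz,dz')=\sigma(dz)K(z,dz'),\qquad \lambda(dq,dv)=\eps^{-k}dq\,dv .
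\]
The measure $\lambda$ lives on $\calD\times\bS$ and has bounded mass. We recall three standard consequences of the area formula (cf.\ \cite{CPSV09}). First, on chords,
\begin{equation}\label{kernel}
K(z,dz')=\frac{|v\cdot\bn(z)|\,|v\cdot\bn(z')|}{b_{n-1}\,\ell^{\,n-1}}\,\calH^{n-1}(dz'),
\end{equation}
so $\fm$ is symmetric. Second, $\fm$ is $\eps^{1-k}/b_{n-1}$ times the motion invariant measure on oriented lines, each line being counted once for each chord on it. Third, with $c_n=nb_n/b_{n-1}$, we have Santal\'o's formula
\begin{equation}\label{santalo}
\int\!\!\int_0^\ell F(z+tv,v)\,dt\,d\fm=c_n\eps\int F\,d\lambda .
\end{equation}
The energy of the chain is
\begin{equation}\label{energy}
\calE_\eps(u,w)=\frac{\calT}{2c_n\eps}\int\Delta u\,\Delta w\,d\fm=\frac{\calT}2\int\frac{\Delta u\,\Delta w}{\ell}\,d\lambda .
\end{equation}
We write $\calE_\eps(u)=\calE_\eps(u,u)$ and note that $\calT/\eps\asymp1/(\eps^2L)$.

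Let $\calS$ be the unit normal bundle. Put $\rho_\eps=\rho$ if $k\ge2$. If $k=1$, put $\rho_\eps(x,\nu(x))=g_\eps(x)$ and $\rho_\eps(x,-\nu(x))=f_\eps(x)$. The wall is parametrized by $\Phi(x,\theta)=x+\eps\rho_\eps(x,\theta)\theta$, $(x,\theta)\in\calS$. For a small constant $c_0>0$, we call $\Phi(x,\theta)$ and $\Phi(x',\theta')$ \emph{opposite} if $|x-x'|\le c_0\eps$ and $|\theta+\theta'|\le c_0$. On $\Sigma$ we use the notation
\[
\rd(z,z')=|\Pi z-\Pi z'|,\qquad B(z,s)=\{z'\in\Sigma:\rd(z,z')\le s\}.
\]
Note that $\rd(z,z')=|z-z'|+O(\eps)$.

\begin{lemma}\label{wall}
{\rm(i)} The image of $\sigma$ under $\Pi$ is comparable to $dx$. In particular, $\sigma(B(z,s))\asymp s^d$ for $0<s\le4$.

{\rm(ii)} For regular $z$, the set of points opposite to $z$ has $\sigma$-measure at least $c\eps^d$. On this set, $|z-z'|\asymp\eps$ and $K(z,dz')\ge c\eps^{-d}\sigma(dz')$.

{\rm(iii)} For every $\Lambda\ge1$,
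\[
\iint_{\rd(z,z')\le\Lambda\eps}(u(z)-u(z'))^2\,d\sigma\,d\sigma\le C_\Lambda\,\eps^d\int(\Delta u)^2\,d\fm .
\]
\end{lemma}

\begin{proof}
By $\mathbf{H1}$ or $\mathbf{H2}$, and because $\Pi$ is Lipschitz, $\Phi$ is bi-Lipschitz for the metric $|x-x'|+\eps|\theta-\theta'|$, uniformly in $\eps$. So $\sigma$ is comparable to the image of $dx\,d\theta$. This gives (i) and the first claim of (ii).

The tube is described by the inequality $G<0$, where
\begin{equation}\label{G}
G(q)=\theta\cdot(q-\Pi q)-\eps\rho_\eps(\Pi q,\theta).
\end{equation}
If $k=1$ there are two such inequalities, with $\theta=\pm\nu(\Pi q)$. If $k\ge2$ then $\theta$ is the direction of $q-\Pi q$, and we use $G$ only where $|q-\Pi q|\ge\eps\min\rho/2$; the points closer to $M$ lie in $\calD$. The function $G$ is uniformly Lipschitz and increases at rate 1 in direction $\theta$. Hence it increases at rate at least $1/2$ in a cone of fixed aperture around $\theta$. If $c_0$ is small, the segment between opposite points runs well within these cones or their negatives wherever $G$ is used. So it is a chord, of length comparable to $\eps$, and both cosines in \eqref{kernel} are bounded below. This proves (ii).

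For (iii), cover $\Sigma$ with bounded overlap by cells $\Sigma\cap\calB(z_i,c_1\eps)$, $z_i\in\Sigma$, where $c_1$ is small. Each has measure comparable to $\eps^d$. Call two cells adjacent if each point of one is opposite to each point of the other. Two steps between adjacent cells allow a move of fixed size in the variables $(x/\eps,\theta)$. The fibers of $\calS$ are connected if $k\ge2$, and one step changes the wall if $k=1$. Thus two cells within $\rd$-distance $\Lambda\eps$ are joined by a chain of at most $C_\Lambda$ adjacent cells. Choose one point in each cell of the chain, apply the Cauchy--Schwarz inequality, average over the points and use (ii). Summing over pairs of cells gives (iii).
\end{proof}

Part (ii) shows that reflection times do not accumulate. The chaining in (iii) is similar to Condition P of \cite{CPSV10}. Define two measures on $\Sigma$ by
\[
\mu_r(A)=\fm(z\in A,\ \ell>r),\qquad
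\mu(A)=\int_{\{z\in A\}}\Big(1+\frac\ell\eps+\frac{\ell^2}{\eps^2L}\Big)\,d\fm .
\]

\begin{lemma}\label{tails}
{\rm(i)} For $q\in\overline\calD$ and $r>0$,
\[
\int\bone_{\{\ell^+(q,v)>r\}}dv\le C(\eps/r)^k,\qquad \int\ell^+\,dv\le C\eps L,\qquad\int(\ell^+)^2\,dv\le C\eps .
\]
The same bounds hold for $\ell$ under $dv$, at any $q\in\calD$, and for $\ell$ under $K(z,\cdot)$, at any regular $z$.

{\rm(ii)} For $\eps\le s\le r$, we have $\mu_r\le C(\eps/r)\sigma$ and $\mu_r(B(z,s))\le C\eps^2s^{d-1}/r$.

{\rm(iii)} We have $\sigma\le\mu\le C\eps^{-1}\sigma$, and $\mu(B(z,s))\le Cs^{d-1}$ for $\eps\le s\le1$. In particular, $\mu(\Sigma)\le C$.
\end{lemma}

\begin{proof}
(i) We may assume that $r\ge\eps$. The cone $\{q+tv:0<t<r,\ \ell^+(q,v)>r\}$ lies in $\calD\cap\calB(q,r)$, which has volume at most $C\eps^kr^d$. This gives the first bound. The other two follow by integration, since $\ell^+\le C$. Finally, $\ell=\ell^+(q,v)+\ell^+(q,-v)$, and the Lambertian density with respect to $dv$ is at most $c_n$.

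(ii) The first bound follows from (i). Consider a chord that starts in $B(z,s)$ and has $\ell>s$. Along its initial part of length $s/2$ we have $q\in\calB(z,Cs)$ and $\ell^+\ge\ell/2$. So \eqref{santalo} gives, for nondecreasing $\varphi\ge0$,
\begin{equation}\label{start}
\int_{\{\text{start in }B(z,s),\ \ell>s\}}\varphi(\ell)\,d\fm\le C\eps s^{d-1}\sup_q\int\varphi(2\ell^+(q,v))\,dv .
\end{equation}
Take $\varphi=\bone_{(r,\infty)}$ and use (i).

(iii) The density bounds follow from (i). In $\mu(B(z,s))$, the term 1 contributes $O(s^d)$. For the other two terms, chords with $\ell\le s$ stay in $\calB(z,Cs)$ and contribute $O(s^d)$, by \eqref{santalo} and (i). Chords with $\ell>s$ contribute $O(s^{d-1})$, by \eqref{start} with $\varphi(\ell)=\ell^2/\eps^2$.
\end{proof}

We record three consequences of part (i). Uniformly in $q\in\calD$, for fixed $\delta>0$,
\begin{equation}\label{moments}
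\calT\!\int\ell\,dv\le C,\qquad \calT\!\int\ell\,\bone_{\{\ell>\delta\}}dv\to0,
\end{equation}
and, if $k=1$ and $0<\eta<1/3$,
\begin{equation}\label{short}
\calT\!\int\ell\,\bone_{\{\ell\le\eps^{1-3\eta}\}}dv\le C\eta+o(1).
\end{equation}
In particular, $\calE_\eps(\psi)\le C_\psi$ for $\psi\in C^1(M)$.

\begin{lemma}\label{slab}
Let $k=1$, $R=R_\eps\to0$, and suppose that $\sup_{|y|\le2R}|F_x(y)|=o(\eps)$. Then, within $\calB(x,R)$, the tube lies between two slabs of the form
\[
\{q:\ -\eps f(x)+o(\eps)<(q-x)\cdot\nu(x)<\eps g(x)+o(\eps)\}.
\]
If $R=O(\eps^{2/3})$ then this holds for all $x\in M$, uniformly.
\end{lemma}

\begin{proof}
For $q\in\calB(x,R)$ we have $|\Pi q-x|\le2R$. Hence
\[
(q-x)\cdot\nu(x)=(1+o(1))\,(q-\Pi q)\cdot\nu(\Pi q)+o(\eps).
\]
Moreover $f_\eps(\Pi q)=f(x)+o(1)$ and $g_\eps(\Pi q)=g(x)+o(1)$, since $f$ and $g$ are uniformly continuous. The last claim follows from $|F_x(y)|\le C|y|^2$.
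\end{proof}

The next lemma identifies the diffusion coefficient. Define
\[
A_\eps(q)=\calT\int\ell(q,v)\;v\otimes v\,dv,\qquad
\bar A_\eps(x)=\int_{\omega_\eps(x)}P_xA_\eps(x+\eps\xi)P_x\,d\xi .
\]
These matrices are bounded, by \eqref{moments}.

\begin{lemma}\label{coefficient}
For almost every $x\in M$, we have $\bar A_\eps(x)\to a(x)I(x)P_x$. If $k\ge2$ and $\psi\in C^1(M)$, then the function $\mathfrak b_\eps(z)=\eps^{-1}\int\Delta\psi\;K(z,dz')$ satisfies $\|\mathfrak b_\eps\|_{L^2(\sigma)}\to0$.
\end{lemma}

\begin{proof}
(i) Let $k=1$, so that $\calT=c_n/(\eps L)$. Fix $x$ with a horizon exponent, fix $\xi\in\omega(x)$, and let $q=x+\eps\xi$. Write $\ell=\int_0^\infty\bone_{\{\ell>r\}}dr$ and substitute $r=\eps^\gamma$. By Lemma \ref{tails}(i), the ranges $r\le\eps$ and $r\ge1$ contribute $O(1/L)$, and
\[
A_\eps(q)=c_n\int_0^1H_\eps(\gamma)\,d\gamma+O(1/L),\qquad H_\eps(\gamma)=\frac r\eps\int_{\{\ell>r\}}v\otimes v\,dv ,
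\]
with $H_\eps$ uniformly bounded.

Suppose that $\gamma(x)<\gamma<1$. Apply Lemma \ref{slab} with $R=\eps^{\gamma'}/2$, where $\gamma(x)<\gamma'<\gamma$. It shows that $\{\ell>r\}$ lies between two bands of the form $\{|v\cdot\nu(x)|<(1+o(1))\eps h(x)/r\}$. The integral of $e\otimes e$ over the unit sphere of $T_x$, with respect to surface measure, is $b_dP_x$. Therefore $H_\eps(\gamma)\to2h(x)P_x/c_n$.

Suppose that $0<\gamma<\gamma(x)$. If $\ell>r$ then one of the directions $\pm v$ has $\ell^+>r/2$. Write it as a positive multiple of $e+\vartheta\nu(x)$, where $e\in T_x$ is a unit vector. The flight stays within $C\eps$ of $M$, so $|\vartheta|\le1$ and
\[
|F_x(te)-\vartheta t|\le C\eps,\qquad0\le t\le r/4 .
\]
By Definition \ref{horizon}(b), used with an exponent in $(\gamma,\gamma(x))$, this confines $e$ to a set of measure $o(1)$. For each $e$, the inequality at $t=r/4$ confines $\vartheta$ to an interval of length $C\eps/r$. Hence $H_\eps(\gamma)\to0$.

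By dominated convergence, $A_\eps(q)\to2(1-\gamma(x))h(x)P_x$. Integration over $\xi$ gives the claim.

(ii) Let $k\ge2$. Fix $x$, and write $y^\perp=y-P_xy$. The cylinder $T_x+\omega(x)$ is defined by the function $G_0(y)=|y^\perp|-\rho(x,y^\perp/|y^\perp|)$. By \eqref{tubular} and $\mathbf{H2}$, the function in \eqref{G} satisfies
\begin{equation}\label{cyl}
\eps^{-1}G(x+\eps y)=G_0(y)+O(\eps|P_xy|),
\end{equation}
locally uniformly on $\{y^\perp\ne0\}$. Almost every ray from a given point crosses the wall of the cylinder transversally. So, for $\xi\in\omega(x)$ and almost every $v$, the quantity $\eps^{-1}\ell^+(x+\eps\xi,v)$ converges to the corresponding length in the cylinder. The same holds for $\xi\in\partial\omega(x)$ and almost every inward $v$, if $G_0$ is differentiable at $\xi$, because the error in \eqref{cyl} is $O(\eps t)$ at $y=\xi+tv$. For such $\xi$, \eqref{cyl} also shows that $\bn(x+\eps\xi)$, when it exists, is within $O(\eps)$ of the normal to the cylinder. The variables $\ell^+/\eps$ are uniformly integrable, by Lemma \ref{tails}(i).

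Write $v=e\cos\alpha+\theta\sin\alpha$, with unit vectors $e\in T_x$ and $\theta\in N_x$. In terms of surface measures, $nb_n\,dv=\cos^{d-1}\alpha\,\sin^{k-1}\alpha\,d\alpha\,de\,d\theta$. The chord of the cylinder has length $\ell_\omega(\xi,\theta)/\sin\alpha$, where $\ell_\omega$ is the chord length in $\omega(x)$. Polar coordinates give $\iint\ell_\omega\,d\theta\,d\xi=2I(x)$. Thus
\[
\bar A_\eps(x)\to\frac{1}{b_dL}\cdot2I(x)\cdot b_dP_x\int_0^{\pi/2}\cos^{d+1}\alpha\,\sin^{k-2}\alpha\,d\alpha=I(x)P_x .
\]

For almost every $(x,\theta)\in\calS$, the same limits and \eqref{tubular} show that $\mathfrak b_\eps(\Phi(x,\theta))$ converges to the mean of $\ell\,v\cdot\nabla\psi(x)$ for a Lambertian step in the cylinder. This mean is 0, by the symmetry that reverses $P_xv$. Since $|\mathfrak b_\eps|\le C$, the last claim follows.
\end{proof}

For $\eps\le s\le2$, we measure the oscillation of $u:\Sigma\to\R$ at scale $s$ by
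\begin{align*}
o_s(z)^2&=\frac1{\sigma(B(z,s))}\int_{B(z,s)}(u(z)-u(z'))^2\,\sigma(dz'),\\
W_s^2=W_s(u)^2&=s^{-d-2}\iint_{\rd(z,z')\le s}(u(z)-u(z'))^2\,d\sigma\,d\sigma .
\end{align*}
Let $s_j=2^j\eps$.

\begin{lemma}\label{oscillation}
{\rm(i)} For $\eps\le s\le2$ there is a Lipschitz function $\bar u$ on $M$ such that
\[
\|\bar u\|_\infty\le\|u\|_\infty,\qquad\|\nabla\bar u\|_{L^2(M)}\le CW_s,\qquad\|u-\bar u\|_{L^2(\sigma)}\le CsW_s .
\]

{\rm(ii)} If $\eps\le s\le t\le2$ then $W_t\le CW_s$.

{\rm(iii)} Let $s_i\le1$. Suppose that a measure $\kappa$ on $\Sigma$ satisfies $\kappa\le\Lambda\eps^{-1}\sigma$ and $\kappa(B(z,s_j))\le\Lambda s_j^{d-1}$ for all $z$ and $0\le j\le i$. Then
\[
\|o_{s_i}\|_{L^2(\kappa)}\le C\Lambda^{1/2}\sum_{j=0}^{i+1}s_j^{1/2}W_{s_j}.
\]
\end{lemma}

\begin{proof}
(i) Take a partition of unity $\chi_i$ on $M$ with $|\nabla\chi_i|\le C/s$, subordinate to balls $U_i$ of radius $s/4$ with bounded overlap. Let $u_i$ be the $\sigma$-average of $u$ over $\Sigma\cap\Pi^{-1}U_i$, and let $\bar u=\sum u_i\chi_i$. On $U_i$ we have $\nabla\bar u=\sum_j(u_j-u_i)\nabla\chi_j$. Two intersecting balls have a union of diameter at most $s$. The bounds follow from Jensen's inequality and Lemma \ref{wall}(i).

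(ii) By the Poincar\'e inequality on $M$, $W_t(\bar u)\le C\|\nabla\bar u\|_{L^2(M)}$. Also $W_t(u-\bar u)\le Ct^{-1}\|u-\bar u\|_{L^2(\sigma)}$. Now use (i).

(iii) Let $D_j(z)^2$ be the $\sigma\otimes\sigma$-average of $(u(z')-u(z''))^2$ over $B(z,s_{j-1})\times B(z,s_j)$. Minkowski's inequality gives $o_{s_j}\le o_{s_{j-1}}+D_j$. By Fubini's theorem,
\[
\int D_j^2\,d\kappa\le Cs_j^{-2d}\cdot\Lambda s_j^{d-1}\cdot s_j^{d+2}W_{s_{j+1}}^2=C\Lambda s_jW_{s_{j+1}}^2 .
\]
Moreover $\int o_{s_0}^2\,d\kappa\le C\Lambda\eps W_{s_0}^2$. Sum the square roots of these bounds.
\end{proof}

\begin{proposition}\label{coercive}
For $\eps\le s\le2$,
\begin{equation}\label{W}
W_s^2\le C\calE_\eps(u)\quad\text{if }k\ge2,\qquad W_s^2\le\frac{CL}{1+\log(s/\eps)}\,\calE_\eps(u)\quad\text{if }k=1.
\end{equation}
In both cases, for $\eps\le s\le1/2$,
\begin{equation}\label{trace}
\|u\|_{L^2(\mu)}\le Cs^{1/4}\calE_\eps(u)^{1/2}+Cs^{-d/2}\mu(u\ne0)^{1/2}\|u\|_{L^2(\sigma)} .
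\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{wall}(iii) gives
\begin{equation}\label{base}
W_s^2\le C_\Lambda L\,\calE_\eps(u),\qquad\eps\le s\le\Lambda\eps .
\end{equation}
Together with Lemma \ref{oscillation}(ii), this proves \eqref{W} for $k\ge2$.

Let $k=1$ and let $J$ be the largest integer with $s_J\le\eps^{2/3}$. We will show that
\begin{equation}\label{sum}
\sum_{j=0}^JW_{s_j}^2\le CL\,\calE_\eps(u).
\end{equation}
This implies \eqref{W}, by Lemma \ref{oscillation}(ii), because at least $c(1+\log(s/\eps))$ indices $j\le J$ satisfy $s_j\le s$.

Fix an integer $N\ge3$. Until $N$ is chosen, constants will not depend on $N$, although the threshold for $\eps$ may. Let $j_0$ be a large constant. For $N+j_0\le j\le J$, put $r=s_j$ and $\tau=2^{-N}r$. Let $\mathcal A$ be the set of pairs $(z,z')$ with $r\le\rd(z,z')\le4r$, and let $\calC(z,z')$ be the set of chords from $B(z,\tau)$ to $B(z',\tau)$. We claim that
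\begin{equation}\label{many}
\fm(\calC(z,z'))\ge c\,\tau^{2d}\eps^2r^{-d-2},\qquad(z,z')\in\mathcal A .
\end{equation}

Let $x=\Pi z$ and $x'=\Pi z'$. By Lemma \ref{slab}, in $\calB(x,10r)$ the tube is, up to $o(\eps)$, the slab between two parallel hyperplanes at distance $\eps h(x)$. In the first hyperplane take the disc of radius $\tau/2$ centered at the point nearest to $x$, and in the second take the analogous disc for $x'$. A segment $[w,w']$ joining the discs has length comparable to $r$ and slope comparable to $\eps/r$. So the chord on this line that contains the midpoint has its endpoints within $o(r)$ of $w$ and $w'$. Their projections are within $\tau/2+o(r)+C\eps\le\tau$ of $x$ and $x'$, if $j_0$ is large and $\eps$ is small. Thus each such line carries a chord in $\calC(z,z')$. In the normalization of $\fm$, these lines have measure
\[
\frac1{b_d}\iint\frac{\eps^2h(x)^2}{|w-w'|^{d+2}}\,dw\,dw',
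\]
and \eqref{many} follows.

Every chord $(y,y')\in\calC(z,z')$ has $r/2<\ell\le5r$, and
\[
(u(z)-u(z'))^2\le3\big[(\Delta u)^2+(u(z)-u(y))^2+(u(z')-u(y'))^2\big].
\]
Integrate over $\calC(z,z')$ with respect to $\fm$, and then over $\mathcal A$ with respect to $\sigma\otimes\sigma$. For a given chord, $z$ and $z'$ range over subsets of $B(y,\tau)$ and $B(y',\tau)$. By \eqref{many} and the symmetry of $\fm$,
\[
r^{-d-2}\iint_{\mathcal A}(u(z)-u(z'))^2\,d\sigma\,d\sigma\le Ce_j+C\eps^{-2}\|o_\tau\|^2_{L^2(\mu_{r/2})},
\]
where
\[
e_j=\eps^{-2}\int_{\{r/2<\ell\le5r\}}(\Delta u)^2\,d\fm,\qquad \sum_je_j\le CL\,\calE_\eps(u).
\]
The left hand side is at least $cW_r^2$. Indeed, if $\rd(z,z')\le r$ then we can compare $u(z)$ and $u(z')$ with $u(z'')$ and average over $\{z'':2r\le\rd(z,z'')\le3r\}$, a set of measure comparable to $r^d$. By Lemma \ref{tails}(ii), Lemma \ref{oscillation}(iii) applies to $\mu_{r/2}$ with $\Lambda=C\eps^2/r$. We obtain
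\[
W_{s_j}\le Ce_j^{1/2}+C\sum_{i=0}^{j-N+1}2^{(i-j)/2}W_{s_i},\qquad N+j_0\le j\le J .
\]
Young's inequality for convolutions yields
\[
\sum_{j=N+j_0}^JW_{s_j}^2\le CL\,\calE_\eps(u)+C2^{-N}\sum_{i=0}^JW_{s_i}^2 .
\]
Choose $N$ with $C2^{-N}\le1/2$, and bound the terms with $j<N+j_0$ by \eqref{base}. This proves \eqref{sum}.

It remains to prove \eqref{trace}. Considering $s\le\sqrt\eps$ and $s\ge\sqrt\eps$ separately, we see from \eqref{W} that $W_s^2\le Cs^{-1/2}\calE_\eps(u)$. Lemmas \ref{tails}(iii) and \ref{oscillation}(iii) then give $\|o_s\|_{L^2(\mu)}\le Cs^{1/4}\calE_\eps(u)^{1/2}$ for $s=s_i\le1$. Since $|u(z)|\le o_s(z)+Cs^{-d/2}\|u\|_{L^2(\sigma)}$, we get \eqref{trace} for these $s$. For other $s\le1/2$, use $s_i\in[s,2s)$.
\end{proof}

\begin{lemma}\label{bilinear}
Suppose that $\|u_\eps\|_\infty+\calE_\eps(u_\eps)\le C$. Then there are a subsequence and a bounded $u\in H^1(M)$ such that $\|u_\eps-u\|_{L^2(\sigma)}\to0$ and
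\[
\calE_\eps(u_\eps,\psi)\to\calE(u,\psi)\qquad\text{for all }\psi\in C^1(M).
\]
\end{lemma}

\begin{proof}
If $k\ge2$, let $s=\eps$. If $k=1$, fix $\eta\in(0,1/3)$ and let $s=\eps^{1-\eta}$. Let $\bar u_\eps$ be given by Lemma \ref{oscillation}(i), and let $w_\eps=u_\eps-\bar u_\eps$. By \eqref{W},
\[
\|\nabla\bar u_\eps\|_{L^2(M)}+s^{-1}\|w_\eps\|_{L^2(\sigma)}\le\begin{cases}C&\text{if }k\ge2,\\ C\eta^{-1/2}&\text{if }k=1.\end{cases}
\]
Rellich's theorem gives a subsequence and $u\in H^1(M)$ with $\|u_\eps-u\|_{L^2(\sigma)}\to0$. Along it, $\bar u_\eps\to u$ weakly in $H^1(M)$, for every choice of $\eta$.

Write $\Delta\bar u_\eps$ as an integral along the chord and use \eqref{santalo}. This gives
\begin{equation}\label{along}
\calE_\eps(\bar u_\eps,\psi)=\frac\calT2\int\big(v\cdot\nabla(\bar u_\eps\circ\Pi)(q)\big)\,\Delta\psi\,d\lambda .
\end{equation}
By \eqref{tubular}, $\Delta\psi/\ell-v\cdot\nabla\psi(\Pi q)$ is bounded and tends to 0 uniformly as $\ell+\eps\to0$. So \eqref{tubular} and \eqref{moments} imply that
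\[
\calE_\eps(\bar u_\eps,\psi)=\frac12\int_M\nabla\bar u_\eps\cdot\bar A_\eps\nabla\psi\,dx+o(1).
\]
By Lemma \ref{coefficient}, $\bar A_\eps\nabla\psi\to aI\nabla\psi$ strongly in $L^2(M)$. Hence $\calE_\eps(\bar u_\eps,\psi)\to\calE(u,\psi)$.

We are left with $\calE_\eps(w_\eps,\psi)$. If $k\ge2$, the symmetry of $\fm$ and Lemma \ref{coefficient} give
\[
\calE_\eps(w_\eps,\psi)=-\frac{\calT}{c_n}\int w_\eps\,\mathfrak b_\eps\,d\sigma\to0,
\]
because $\calT\|w_\eps\|_{L^2(\sigma)}\le C$.

If $k=1$, let $r=\eps^{1-3\eta}$ and write $\calE_\eps=\calE^\le+\calE^>$, according to whether $\ell\le r$ or $\ell>r$. Lemma \ref{tails}(ii) yields
\[
\calE^>(w_\eps)\le C\eps^{-2}\int w_\eps^2\,d\mu_r\le C\eps^{-2}\,\frac\eps r\,\frac{s^2}\eta=\frac{C\eps^\eta}\eta ,
\]
so $\calE^>(w_\eps,\psi)\to0$. By \eqref{short}, $\calE^\le(\psi)\le C\eta+o(1)$, and hence $|\calE^\le(u_\eps,\psi)|\le C\sqrt\eta+o(1)$. Formula \eqref{along}, restricted to $\ell\le r$, and \eqref{short} give
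\[
|\calE^\le(\bar u_\eps,\psi)|\le(C\eta+o(1))\|\nabla\bar u_\eps\|_{L^2(M)}\le C\sqrt\eta+o(1).
\]
Thus $\limsup|\calE_\eps(u_\eps,\psi)-\calE(u,\psi)|\le C\sqrt\eta$, with $C$ independent of $\eta$. Let $\eta\to0$.
\end{proof}

Let $z_0,z_1,\dots$ be the reflection points and let $0=t_0<t_1<\dots$ be the reflection times divided by $\calT$. Put $Y^\eps_t=\Pi z_{j+1}$ for $t_j\le t<t_{j+1}$. Fix $\phi\in C(M)$ and define, for regular $z$,
\[
u_\eps(z)=\E_z\int_0^\infty e^{-t}\phi(Y^\eps_t)\,dt .
\]
Let $R\phi\in C(M)\cap H^1(M)$ be the 1-resolvent of the limiting diffusion applied to $\phi$. It is the unique $u\in H^1(M)$ satisfying
\begin{equation}\label{limiteq}
\calE(u,\psi)=\int_M(\phi-u)\,\psi\,V\,dx,\qquad\psi\in C^1(M).
\end{equation}

\begin{lemma}\label{L2}
We have $\calE_\eps(u_\eps)\le C$ and $\|u_\eps-R\phi\|_{L^2(\sigma)}\to0$.
\end{lemma}

\begin{proof}
Clearly $|u_\eps|\le\|\phi\|_\infty$. Conditioning on the first step gives
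\begin{equation}\label{onestep}
u_\eps(z)-\int u_\eps(z')\,K(z,dz')=\int(1-e^{-\ell/\calT})\,(\phi-u_\eps)(z')\,K(z,dz').
\end{equation}
Multiply by a function $\psi$ on $\Sigma$ and integrate with respect to $\sigma$. By the symmetry of $\fm$ and \eqref{santalo},
\begin{equation}\label{weak}
\calE_\eps(u_\eps,\psi)=\int\frac{1-e^{-\ell/\calT}}{\ell/\calT}\,(\phi-u_\eps)(z')\,\psi(z)\,d\lambda .
\end{equation}
The fraction is at most 1 and tends to 1 uniformly. Taking $\psi=u_\eps$ bounds the energy.

Let $u$ be a subsequential limit from Lemma \ref{bilinear}, and let $\psi\in C^1(M)$. We have $\lambda(\ell>\Lambda\eps)\le C/\Lambda$. By \eqref{santalo}, the image of $\lambda$ restricted to $\{\ell\le\Lambda\eps\}$ under the endpoint map $z'$ is at most $C\Lambda\sigma$. So, with an arbitrarily small error, we can replace $u_\eps$ on the right hand side of \eqref{weak} by a continuous function close to $u$ in $L^2(M)$, and then replace $z$ and $z'$ by $q$. The image of $\lambda$ under $\Pi$ has density $V+o(1)$. Thus \eqref{weak} converges to \eqref{limiteq}, and every subsequential limit equals $R\phi$.
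\end{proof}

\begin{proposition}\label{uniform}
We have $\sup|u_\eps(z)-R\phi(\Pi z)|\to0$, where the supremum is over all regular $z\in\Sigma_\eps$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and $\tilde u\in C^1(M)$ with $\|R\phi-\tilde u\|_\infty<\delta$. Constants may depend on $\phi$ and $\tilde u$. Let $w=u_\eps-\tilde u$ and, for $t\ge0$,
\[
\psi_t=(w-t)_+,\qquad p(t)=\mu(w>t).
\]
By \eqref{weak} and \eqref{santalo}, $|\calE_\eps(u_\eps,\psi_t)|\le C\int\psi_t\,d\mu\le Cp(t)$. We have $|\Delta\tilde u|\le C\ell$, and $\Delta\psi_t=0$ unless an endpoint of the chord lies in $\{w>t\}$. Hence $|\calE_\eps(\tilde u,\psi_t)|\le Cp(t)^{1/2}\calE_\eps(\psi_t)^{1/2}$. Since $\calE_\eps(\psi_t)\le\calE_\eps(w,\psi_t)$, it follows that
\begin{equation}\label{cacc}
\calE_\eps(\psi_t)\le Cp(t).
\end{equation}

By Lemma \ref{L2}, $\|\psi_\delta\|_{L^2(\sigma)}\to0$. So \eqref{trace} gives $\limsup\|\psi_\delta\|_{L^2(\mu)}\le Cs^{1/4}$ for every fixed $s\in(0,1/2)$. Therefore $p(2\delta)\to0$.

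For $t\ge2\delta$, apply \eqref{trace} to $\psi_t$ with $s=\eps+C_1p(t)^{1/d}$. If $C_1$ is large then the last term can be absorbed in the left hand side, because $\sigma\le\mu$. Using \eqref{cacc}, we get for $t'>t$,
\[
(t'-t)^2p(t')\le\|\psi_t\|_{L^2(\mu)}^2\le C\big(\eps+p(t)^{1/d}\big)^{1/2}p(t).
\]
Thus raising the level by $C(\eps+p(t)^{1/d})^{1/4}$ at least halves $p$. Starting from $2\delta$, do this $\lceil(d+1)\log_2(1/\eps)\rceil$ times. We reach a level
\[
t_*\le2\delta+C\eps^{1/4}\log(1/\eps)+Cp(2\delta)^{1/(4d)}=2\delta+o(1)
\]
at which $\sigma(w>t_*)\le p(t_*)\le\eps^{d+1}$.

By Lemma \ref{wall}(ii), we now have $K(z,\{w\le t_*\})\ge c$ for every regular $z$. By \eqref{onestep} and Lemma \ref{tails}(i),
\[
w(z)\le\int w(z')\,K(z,dz')+C\eps L .
\]
If $H:=\sup w$ exceeds $t_*$, this gives $H\le H-c(H-t_*)+C\eps L$. In either case $H\le2\delta+o(1)$. The same argument applies to $-w$, and $\delta$ is arbitrary.
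\end{proof}

\begin{proof}[Proof of Theorem \ref{general} and Theorem \ref{main}(ii)]
Let $\mathcal F_t$ be generated by the position and the outgoing velocity of the ray up to time $\calT t$. The process $Y^\eps$ is adapted to this filtration. For $\phi\in C(M)$, let
\[
U_t=\E\Big(\int_0^\infty e^{-s}\phi(Y^\eps_{t+s})\,ds\ \Big|\ \mathcal F_t\Big).
\]
Then $U_t-\int_0^t(U_s-\phi(Y^\eps_s))\,ds$ is a martingale. For $t_j\le t<t_{j+1}$,
\[
U_t=(1-e^{t-t_{j+1}})\,\phi(Y^\eps_t)+e^{t-t_{j+1}}u_\eps(z_{j+1}).
\]
Since $t_{j+1}-t_j\le C/\calT$, Proposition \ref{uniform} shows that $\sup_t|U_t-R\phi(Y^\eps_t)|$ is bounded by a deterministic quantity tending to 0. Consequently,
\begin{equation}\label{mart}
R\phi(Y^\eps_t)-\int_0^t(R\phi-\phi)(Y^\eps_s)\,ds
\end{equation}
differs from a martingale by $o(1)$, uniformly on bounded time intervals.

The pairs $(R\phi,R\phi-\phi)$ form the graph of the Feller generator of the limit, and its domain is dense in $C(M)$. The space $M$ is compact and the integrand in \eqref{mart} is bounded. So the tightness criterion of \cite[Ch.~3, Thms.~9.1 and 9.4]{EK} shows that the laws of $Y^\eps$ are relatively compact in the Skorokhod topology. Every limit point solves the martingale problem for this generator. It starts at $x_0$, because $|z_1-z_0|\to0$ in probability by Lemma \ref{tails}(i). The martingale problem for a Feller generator has a unique solution \cite[Ch.~4, Thm.~4.1]{EK}. Hence $Y^\eps$ converges to the diffusion with factor $a$.

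The limit is continuous, so the largest jump of $Y^\eps$ on a bounded interval tends to 0 in probability. For $j\ge1$ and $t_j\le t<t_{j+1}$,
\[
|X^\eps_t-Y^\eps_t|\le C|z_{j+1}-z_j|\le C\big(|Y^\eps_{t_j}-Y^\eps_{t_j-}|+\eps\big),
\]
and for $t<t_1$ the difference is at most $C|z_1-z_0|$. Thus $X^\eps$ has the same limit as $Y^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We compute the horizon exponents along an arbitrary sequence. Since $M$ is $C^{1,1}$, for almost every $x$ we have $F_x(y)=\frac12\II_x(y,y)+o(|y|^2)$.

Suppose that $\II_x\ne0$. Condition (a) of Definition \ref{horizon} holds with $\gamma(x)=1/2$. For almost every $e$ we have $\II_x(e,e)\ne0$. If $r=\eps^\gamma$ with $0<\gamma<1/2$, then for all $\vartheta$,
\[
3\sup_{0\le t\le r}|F_x(te)-\vartheta t|\ge|F_x(re)-2F_x(re/2)|=\big(\tfrac14|\II_x(e,e)|+o(1)\big)r^2\gg\eps .
\]
So (b) holds too, and $\gamma(x)=1/2$.

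Next consider a piece of $M$ that is the graph of a $C^\infty$ function $F$. There $\{\II=0\}$ corresponds to $\{D^2F=0\}$. The gradient of a smooth function vanishes almost everywhere on its zero set. By induction, all derivatives of $F$ of order at least 2 vanish almost everywhere on $\{D^2F=0\}$. At such points $F_x(y)=O(|y|^m)$ for every $m$, so $\gamma(x)=0$. Theorem \ref{general} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{straight}]
For large $R$, choose a $C^\infty$ simple closed curve containing $[-R-1,R+1]\times\{0\}$. Extend $f$ and $g$ from this segment to Lipschitz functions on the curve with positive sum. The rays in the closed and straight tubes can be taken to agree until the first coordinate leaves $(-R,R)$. Up to this exit, the limit in Theorem \ref{main}(i) has generator $h^{-1}(h^2u')'=hu''+2h'u'$. The corresponding diffusion on $\R$ has bounded coefficients, so the probability that it leaves $(-R,R)$ before a fixed time tends to 0 as $R\to\infty$. The corollary follows.
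\end{proof}

\section{Reflections in a tube of finite smoothness: model and results}\label{model2}

Fix an integer $m\ge2$ and a $C^\infty$ function $\chi:\R\to[0,1]$ supported in $(-1,1)$, with $\chi(0)=1$. For $j\ge3$, let
\[
\delta_j=2^{-j!},\qquad
\Gamma_j(t)=\delta_j^{2m+1}\sum_{0<i<1/\delta_j}\chi\Big(\frac{t-i\delta_j}{\delta_j^2}\Big),\qquad
\Gamma=\sum_{j\ge3}\Gamma_j .
\]
Since $\|\Gamma_j\|_{C^m}\le C\delta_j$, the function $\Gamma$ is $C^m$, and it is supported in $[0,1]$. Take a $C^\infty$ simple closed curve whose intersection with $[-1,2]\times[-1,1]$ is the segment $[-1,2]\times\{0\}$. Let $M$ be obtained by replacing this segment with the graph of $\Gamma$. We use the tube of constant width $\eps$, that is, $f_\eps=g_\eps=1/2$.

Let $Z=\{(t,\Gamma(t)):0<t<1,\ \Gamma''(t)=0\}$. This set has positive length, because the supports of the $\Gamma_j$ have total length at most $2\sum\delta_j<1$.

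\begin{theorem}\label{counter}
Assume {\rm($\mathbf A$)} and let $\beta>2m+1$. Along the sequence $\eps_j=\delta_j^\beta$, the processes $X^\eps$ converge in law to the diffusion with factor
\[
a=1+\bone_{\{\II=0\}}-\frac2\beta\,\bone_Z .
\]
Different values of $\beta$ give different laws. In particular, for every $m$ there is a closed $C^m$ curve in the plane for which $X^\eps$ does not converge as $\eps\to0$, even in the tube of constant width.
\end{theorem}

\section{Reflections in a tube of finite smoothness: proofs}\label{proofs2}

\begin{lemma}\label{exponent}
Along $\eps_j=\delta_j^\beta$, almost every point of $Z$ has horizon exponent $1/\beta$.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, for almost every $t\in(0,1)$ there is $J\ge3$ such that $\dist(t,\delta_i\mathbb Z)\ge\delta_i/i^2$ for all $i>J$. For these $i$, the function $\Gamma_i$ vanishes within distance $\delta_i/(2i^2)$ of $t$. So $\Gamma$ and the smooth function $\Gamma^J=\sum_{i\le J}\Gamma_i$ have the same value and the same first two derivatives at $t$. As in the proof of Theorem \ref{main}(i), we may discard a null set and assume that, if $(\Gamma^J)''(t)=0$, then all derivatives of $\Gamma^J$ of order at least 2 vanish at $t$.

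Fix such a $t$ with $x=(t,\Gamma(t))\in Z$. Fix $\gamma>0$, and consider the interval of radius $C\eps_j^\gamma$ around $t$, for large $j$. On this interval:
\begin{itemize}
\item $\Gamma^J$ differs from its tangent line at $t$ by $o(\eps_j)$;
\item $\Gamma_i=0$ for $J<i<j$, because $\delta_i/(2i^2)\ge\delta_j^{1/j}/(2j^2)\gg\eps_j^\gamma$;
\item $\sum_{i>j}\Gamma_i=O(\delta_{j+1})=o(\eps_j)$.
\end{itemize}
Hence $\Gamma$ differs from its tangent line at $t$ by $\Gamma_j+o(\eps_j)$. Passing between $\Gamma$ and $F_x$ changes the relevant distances only by bounded factors.

If $\gamma>1/\beta$ then $\eps_j^\gamma\ll\delta_j/j^2$, so $\Gamma_j$ vanishes on the interval. This is condition (a) of Definition \ref{horizon}. If $\gamma<1/\beta$ then $\eps_j^\gamma\gg\delta_j$. So on each side of $t$, within distance $o(\eps_j^\gamma)$, there are three points at which $\Gamma_j$ takes the values $0,\delta_j^{2m+1},0$, in this order. No affine function approximates these values to within less than $\delta_j^{2m+1}/2$. Since $\delta_j^{2m+1}\gg\eps_j$, condition (b) holds.
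\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The proof of Theorem \ref{main}(i) shows that the horizon exponent is $1/2$ where the curvature is nonzero. It also shows that the exponent is $0$ at almost every point of zero curvature outside $Z$, since $M$ is $C^\infty$ away from the graph over $[0,1]$. Lemma \ref{exponent} and Theorem \ref{general} give the convergence.

Suppose that two of the limiting diffusions have the same law when started at $x_0$. Their heat kernels are positive, so the Markov property shows that their semigroups on $L^2(M,dx)$ agree. Then the forms \eqref{limitform} agree, and the factors are equal almost everywhere. Since $Z$ has positive length, the two values of $\beta$ coincide.
\end{proof}

\end{document}
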